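\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\z}{\mathfrak z}
\newcommand{\p}{\mathfrak p}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bF}{\mathbf F}

\title{The $D_n$-tower of weak Jacobi forms over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the bigraded ring of weak Jacobi forms for the lattice $D_n$ with integral Fourier coefficients is finitely generated, for every $n\ge2$ and every group of symmetries. For the Weyl group and the group of signed permutations we identify it, when $n\ge5$, with an explicit ring of invariants over $\Z$. For these two groups the forms with coefficients in a ring $K\subset\C$ make up a polynomial algebra over the modular forms exactly when $1/6\in K$, and then there is an explicit infinite tower of generators of index $1$ and $2$. Over $\Z$ the $O(D_n)$-invariant ring, $n\ge6$, needs more than $2^{n-6}$ generators, and it is finite over the subring generated in index at most $d$ if and only if $d\ge2^{n-3}$.
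\end{abstract}

\section{Introduction}

In this paper we study the bigraded ring $J^G(K)$ of $G$-invariant weak Jacobi forms for the root lattice $D_n$ with Fourier coefficients in a subring $K$ of $\C$. The main cases are the group $G=O$ of signed permutations and the Weyl group $G=W$. Adler and Gritsenko \cite[Theorem 4.1]{AG} showed that for $n\le8$ the algebra $J^O(\C)$ is freely generated over $\C[E_4,E_6]$ by explicit forms of index $1$ and $2$, which form a tower under restriction from $D_n$ to $D_{n-1}$. We treat all $n$ and all $K$, in particular $K=\Z$.

Over $\C$ the structure is known for every $n$. The freeness is due to Wirthm\"uller \cite{Wi}, and Wang \cite{Wa} gave a second proof. Generators for arbitrary $n$ can be found in \cite[\S2.2.2]{KLP} and \cite{AG2}. The integral structure is known in rank one: Gritsenko \cite{Gr} found it in weight $0$, and Gritsenko and Wang \cite{GW} proved that the even weight ring has $14$ generators, of index at most $4$ (see also \cite{BM}). In higher rank, Raum and Richter \cite{RR} obtained integral bases of individual spaces of Jacobi forms, and Davis \cite{Da} treated Weyl invariant theta functions on smooth elliptic curves over a general regular base. We know of no earlier structure or finiteness theorem over $\Z$ for the weak Jacobi forms of the series $D_n$.

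Our main result is Theorem \ref{main}, which has three parts. First, the theorem of Adler and Gritsenko holds for all $n$ over every $K$ containing $1/6$, and over no other $K$. Second, $J^O(\Z)$ for $n\ge4$ and $J^W(\Z)$ for $n\ge5$ are the rings of integral invariants of a Weierstrass equation together with two polynomials. Third, $J^G(\Z)$ is finitely generated for every $n$ and every $G\subset O(D_n)$. The third part does not follow formally from the second, because the group in question is unipotent. We prove it by showing that every integral weak Jacobi form is integral over a ring generated by explicit forms of index at most $8$ and one further form, the spinor theta block
$$
\Xi=\prod_{\pm}\frac{\vartheta\bigl(\tau,\frac12(z_1\pm z_2\pm\dots\pm z_n)\bigr)}{\eta(\tau)^3}
$$
of index $2^{n-3}$.

In \S5 we show that the index $2^{n-3}$ is optimal for $J^O(\Z)$ and that this ring needs exponentially many generators. For $D_8$, for instance, a generator of weight $-128$ and index $32$ cannot be avoided. The prime $2$ is responsible for this growth: over $\Z[1/2]$ we give generators of index at most $8n/3+4$. We do not obtain a complete list of generators over $\Z$, and we do not know whether generators of index larger than $2^{n-3}$ are needed for large $n$.

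The description by invariants follows the pattern of Deligne's description of integral modular forms \cite{De}, the parabolic construction of Friedman and Morgan \cite{FM}, and Sakai's theorem for $E_8$ over $\C$ \cite{Sa}. The role of $\Xi$ resembles that of the spinor class among the integral Weyl invariants of the spin groups, computed by Benson and Wood \cite{BW}.

\section{Integral Jacobi forms: definitions and examples}

Let $n\ge2$ and let $D_n\subset\Z^n$ be the lattice of vectors with even coordinate sum. Its dual is $D_n^\vee=\Z^n\cup(\frac12+\Z)^n$. The group $O$ of signed permutations equals $O(D_n)$ for $n\ne4$; for $n=4$ it is the group $O'(D_4)$ of \cite{AG}. Whenever the Weyl group $W\subset O$ occurs, we assume $n\ge3$.

\begin{definition}
A \emph{weak Jacobi form} of weight $k\in\Z$ and index $m\in\Z_{\ge0}$ for $D_n$ is a holomorphic function $\varphi(\tau,\z)$ on $\mathcal H\times\C^n$ such that
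\begin{align*}
\varphi\Bigl(\frac{a\tau+b}{c\tau+d},\frac{\z}{c\tau+d}\Bigr)&=(c\tau+d)^ke^{\pi imc(\z,\z)/(c\tau+d)}\varphi(\tau,\z),&&\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\Z),\\
\varphi(\tau,\z+l\tau+l')&=e^{-\pi im((l,l)\tau+2(l,\z))}\varphi(\tau,\z),&&l,l'\in D_n,
\end{align*}
with an expansion $\sum_{j\ge0,\,l\in D_n^\vee}a(j,l)q^j\zeta^l$, where $q=e^{2\pi i\tau}$ and $\zeta^l=e^{2\pi i(l,\z)}$. For $G\subset O(D_n)$ and a subring $K\subset\C$, the $G$-invariant forms with all $a(j,l)\in K$ make up a module $J^G_{k,m}(K)$. We put $J^G(K)=\bigoplus_{k,m}J^G_{k,m}(K)$.
\end{definition}

The part of index $0$ is the ring of modular forms $M_*(K)=K[E_4,E_6,\Delta]$. Generators are always understood to be homogeneous in weight and index. We use the following known result.

\begin{theorem}[{\cite[Theorem 3.6]{Wi}; see also \cite{AG}, \cite{Wa}}]\label{wirt}
The algebra $J^O(\C)$ is freely generated over $\C[E_4,E_6]$ by forms of weight and index $(0,1)$, $(-2,1)$, $(-4,1)$ and $(-2j,2)$ for $3\le j\le n$. The same holds for $J^W(\C)$ with $(-2n,2)$ replaced by $(-n,1)$.
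\end{theorem}

To write $q^0$-terms we use the ring $\Omega=\Z[\zeta_1^{\pm1/2},\dots,\zeta_n^{\pm1/2}]$ and its elements $\lambda_i$, $\gamma_j$, $s$ given by
$$
\lambda_i=\zeta_i-2+\zeta_i^{-1},\qquad \prod_i(1+\lambda_ix)=\sum_j\gamma_jx^j,\qquad s=\prod_i(\zeta_i^{1/2}+\zeta_i^{-1/2}).
$$
Note that $s^2=\sum_j4^{n-j}\gamma_j$.

\begin{example}\label{block}\emph{Theta blocks} (see \cite{GSZ}).
Let $\vartheta=\sum_{k\in\Z}(-1)^kq^{(k+1/2)^2/2}\zeta^{k+1/2}$. The odd function
$$
\vartheta_*(z)=\frac{\vartheta(\tau,z)}{\eta(\tau)^3}=(\zeta^{1/2}-\zeta^{-1/2})\prod_{k\ge1}\frac{(1-q^k\zeta)(1-q^k\zeta^{-1})}{(1-q^k)^2}
$$
has weight $-1$ and index $1/2$. It has no character on $SL_2(\Z)$ and acquires the sign $(-1)^{a+b}$ under $z\mapsto z+a\tau+b$. Suppose that $l_1,\dots,l_h\in D_n^\vee$ satisfy $\sum(l_i,\z)^2=m(\z,\z)$ and $\sum l_i\in2D_n^\vee$. Then $\prod\vartheta_*((l_i,\z))$ is a weak Jacobi form of weight $-h$ and index $m$ with integral coefficients. An example is $\omega=\prod_i\vartheta_*(z_i)\in J^W_{-n,1}(\Z)$.
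\end{example}

\begin{example}\label{tate}\emph{The Tate curve} (see \cite[Ch.~V]{Si}).
The function $\p(z)=(2\pi i)^{-2}\wp(\tau,z)$ has the expansion
\begin{equation}\label{wp}
\p(z)-\frac1{12}=\sum_{k\in\Z}\frac{q^k\zeta}{(1-q^k\zeta)^2}-2\sum_{k\ge1}\frac{q^k}{(1-q^k)^2}.
\end{equation}
With $X=x+\frac1{12}$ we have
$$
f(X):=4X^3-\frac{E_4}{12}X+\frac{E_6}{216}=4x^3+x^2+4a_4(q)x+4a_6(q),
$$
where $a_4(q),a_6(q)\in q\Z[[q]]$. The Tate curve is $y^2+xy=x^3+a_4(q)x+a_6(q)$. The roots of $f$ are $e_2=\p(\frac12)$, $e_3=\p(\frac{1+\tau}2)$ and $e_4=\p(\frac\tau2)$. By \eqref{wp}, the series $x_\nu=e_\nu-\frac1{12}$ satisfy
\begin{equation}\label{roots}
x_2\in-\tfrac14+q\Z[[q]],\qquad x_3\in-2q^{1/2}+2q\Z[[q^{1/2}]],
\end{equation}
and $x_4$ is obtained from $x_3$ by $q^{1/2}\mapsto-q^{1/2}$.
\end{example}

\begin{example}\label{tors}\emph{Values at torsion points.}
Let $\ell=2$ or $3$, and let $w$ run over the non-zero $\ell$-torsion points of $\C/(\Z\tau+\Z)$ up to sign. There are $\ell+1$ of them. The functions $r_w=\p(w)$ are permuted by the weight $2$ action of $SL_2(\Z)$, and their symmetric functions lie in $\Q[E_4,E_6]$. By \eqref{wp},
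$$
\ell^2\bigl(r_w-\tfrac1{12}\bigr)\in\Z[e^{2\pi i/\ell}][[q^{1/\ell}]].
$$
\end{example}

\section{Construction of generators for $D_n$}

\subsection{Generators of index 1}

Let $\theta_2=\sum q^{(k+1/2)^2/2}\zeta^{k+1/2}$, $\theta_3=\sum q^{k^2/2}\zeta^k$ and $\theta_4=\sum(-1)^kq^{k^2/2}\zeta^k$ be the even theta series. As in \cite[(2.37)]{KLP}, we start from the products
$$
\Theta_\nu=\prod_{i=1}^n\frac{\theta_\nu(\tau,z_i)}{\theta_\nu(\tau,0)},\qquad\nu=2,3,4.
$$
Define $Q(X)=Q_0+Q_1X+Q_2X^2$ by the conditions $Q(e_\nu)=\Theta_\nu$. We also define $\alpha,\beta,\sigma\in\Omega[[q]]$ by
$$
\Theta_3=\alpha+q^{1/2}\beta,\qquad\Theta_4=\alpha-q^{1/2}\beta,\qquad\sigma=2^n\Theta_2.
$$
Their $q^0$-terms are $1$, $\gamma_1$ and $s$. Jacobi's series $\eta^3=q^{1/8}\sum_{k\ge0}(-1)^k(2k+1)q^{k(k+1)/2}$ is congruent to $\frac12\theta_2(\tau,0)$ modulo $2$. Hence $\sigma\equiv\omega\bmod2$.

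\begin{lemma}\label{Q}
We have $Q_i\in J^O_{-2i,1}(\Z)[1/6]$ and
\begin{equation}\label{Q0}
Q\bigl(x+\tfrac1{12}\bigr)=1-\tfrac12\gamma_1x+(2^{4-n}s-16-2\gamma_1)x^2+O(q).
\end{equation}
\end{lemma}

\begin{proof}
Each $\Theta_\nu$ is $O$-invariant. It satisfies the elliptic law of index $1$, since the signs of its factors cancel on $D_n$. The group $SL_2(\Z)$ permutes the pairs $(e_\nu,\Theta_\nu)$, acting in weights $2$ and $0$. The $e_\nu$ are distinct on $\mathcal H$, so $Q_i$ is holomorphic and transforms with weight $-2i$.

The series $\alpha,\beta,\sigma$ are linear forms in $Q_0,Q_1,Q_2$ over $\Z[[q]][1/6]$. Their determinant is $\pm2^{n-1}q^{-1/2}(x_2-x_3)(x_2-x_4)(x_3-x_4)$, which is a unit of that ring by \eqref{roots}. This proves the first claim. Modulo $q$ the three linear forms are $Q(\frac1{12})$, $-2Q'(\frac1{12})$ and $2^nQ(-\frac16)$, which gives \eqref{Q0}.
\end{proof}

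\subsection{Generators of index 2}

Define $P_j$ and $p_j$ by
$$
P(X)=\prod_{i=1}^n\vartheta_*(z_i)^2\bigl(\p(z_i)-X\bigr)=\sum_{j=0}^nP_jX^j,\qquad P\bigl(x+\tfrac1{12}\bigr)=\sum_{j=0}^np_jx^j.
$$
By \eqref{wp}, $p_j$ lies in $\Omega[[q]]$ and has $q^0$-term $(-1)^j\gamma_j$. Thus $P_j\in J^O_{-2j,2}(\Z)[1/6]$. The form $(-1)^j12^{n-j}P_j$ is $\varphi^{D_n}_{-2j,2}$ of \cite{AG}, and $P_n=(-1)^n\omega^2$. The classical identity $\theta_\nu(z)^2/\theta_\nu(0)^2=\vartheta_*(z)^2(\p(z)-e_\nu)$ gives $P(e_\nu)=\Theta_\nu^2$, that is,
\begin{equation}\label{PQ}
P(X)\equiv Q(X)^2\pmod{f(X)}.
\end{equation}

We now have two lists of $n+1$ series:
$$
\begin{array}{lll}
G=O:&\bv=(Q_0,Q_1,Q_2,P_3,\dots,P_n),&\bu=(\alpha,\beta,\sigma,p_2,\dots,p_{n-1}),\\[3pt]
G=W:&\bv=(Q_0,Q_1,Q_2,\omega,P_3,\dots,P_{n-1}),&\bu=\bigl(\alpha,\beta,\frac{\sigma+\omega}2,\frac{\sigma-\omega}2,p_2,\dots,p_{n-2}\bigr).
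\end{array}
$$
The members of $\bv$ are Jacobi forms. The members of $\bu$ need not be modular, but they have integral coefficients. We give the $p_j$ index $2$ and the other members of $\bu$ index $1$.

\begin{lemma}\label{coord}
Let $F$ be a polynomial over $\C[[q]]$, homogeneous for the index, and let $K\subset\C$ be an additive subgroup. Then $F(\bu)$ has Fourier coefficients in $K$ if and only if $F$ has coefficients in $K[[q]]$. Moreover,
$$
\Z[1/6][[q]][\bu]=\Z[1/6][[q]][\bv],
$$
so the same criterion holds for $\bv$ when $K$ is a $\Z[1/6]$-module.
\end{lemma}

\begin{proof}
Consider the $q^0$-terms of the members of $\bu$ other than $\alpha$. Their lexicographically leading exponents are distinct vectors of the form $(1,\dots,1,0,\dots,0)$ or $(\frac12,\dots,\frac12,\pm\frac12)$, and these $n$ vectors are linearly independent. The leading coefficients are $\pm1$. Hence the $q^0$-terms of the monomials of index $m$ in $\bu$ form a basis of a direct summand of the abelian group $\Omega$. The first claim follows by induction on the power of $q$.

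By \eqref{PQ}, the forms $P_0,P_1,P_2$ lie in $\Z[1/6][E_4,E_6,\bv]$. So $\bu\subset\Z[1/6][[q]][\bv]$. The two lists have the same indices, so the monomials of index $m$ in $\bu$ are obtained from those in $\bv$ by a square matrix $U(q)$ over $\Z[1/6][[q]]$. The monomials in $\bv$ have Fourier coefficients in $\Z[1/6]$, and the $q^0$-terms of those in $\bu$ are independent modulo every prime. Therefore no prime $p\ge5$ divides $\det U(0)$, and $U$ is invertible.
\end{proof}

The case $K=0$ allows us to treat $\bu$ and $\bv$ as independent variables in rings graded by the index.

\subsection{The spinor theta block}

For $n\ge3$ put $N=2^{n-3}$ and
$$
\Xi=\Xi_n=\prod_{\varepsilon\in\{\pm1\}^n,\ \varepsilon_1=1}\vartheta_*\bigl(\tfrac12(\varepsilon,\z)\bigr).
$$
By Example \ref{block}, this is an integral form of weight $-4N$ and index $N$. The signed permutations of $z_2,\dots,z_n$ permute its factors. The map $\z\mapsto-\z$ and the transposition of $z_1,z_2$ permute them up to $2^{n-1}$ and $2^{n-2}$ changes of sign. So $\Xi\in J^O_{-4N,N}(\Z)$. For $n\ge4$ we have $\Xi_n|_{z_n=0}=\Xi_{n-1}^2$. For $n=2$ we put $N=1$ and $\Xi_2=\Xi_3|_{z_3=0}$.

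For even $n\ge4$ we write $\Xi=\Xi^+\Xi^-$, sorting the factors by the sign of $\prod\varepsilon_i$. The same argument gives $\Xi^\pm\in J^W_{-2N,N/2}(\Z)$.

\subsection{Forms coming from torsion points}

Let $r$ be a variable of weight $2$ and index $0$. We call a bihomogeneous $\Phi(r)\in J^O(\Q)[r]$ \emph{admissible} if all Fourier coefficients of $\Phi(r+\frac1{12})$ lie in $\Z[r]$.

\begin{lemma}\label{sym}
Let $\Phi$ be admissible of degree at most $d$ in $r$, and let $\ell\in\{2,3\}$. Then the elementary symmetric functions of the $\ell+1$ functions $\ell^{2d}\Phi(r_w)$ lie in $J^O(\Z)$.
\end{lemma}

\begin{proof}
By Example \ref{tors}, they lie in $J^O(\Q)$ and their Fourier coefficients are algebraic integers.
\end{proof}

The polynomials $c_j(r)$ defined by $P(X+r)=\sum_jc_j(r)X^j$ are admissible of index $2$. Apply Lemma \ref{sym} to $c_0,c_2,c_3,\dots,c_n$, with $d=n$ and $\ell=2,3$. This gives $7n$ forms of index at most $8$. We denote by $\mathcal C\subset J^O(\Z)$ the ring generated by these forms and by $E_4,E_6,\Delta,\Xi$.

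\section{The arithmetic $D_n$-tower of weak Jacobi forms}

To state the main theorem we need a ring of invariants. Consider a Weierstrass equation
$$
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6.
$$
Its coordinate ring has the involution $\bar x=x$, $\bar y=-y-a_1x-a_3$. We put $\psi=y-\bar y$, so that $\psi^2$ is a cubic in $x$. For $j=0,2,3,\dots$ let $\mu_j$ be the monomial $x^i$ or $x^iy$ with a pole of order $j$ at infinity. Let $L_d$ be the span of the $\mu_j$ with $j\le d$.

Put $\delta=n-3$ for $G=O$ and $\delta=n-4$ for $G=W$, and assume $\delta\ge1$. Let $S$ be the polynomial ring over $\Z$ in the $a_i$ and the coefficients of
$$
g=\sum_jg_j\mu_j\in L_n,\qquad\rho=\sum_{j=0}^\delta\rho_jx^j.
$$
We give $a_i$, $g_j$, $\rho_j$ the weights $i$, $-j$, $-2j-6$ and the indices $0$, $1$, $2$. Let $S^{\rm inv}\subset S$ be the subring fixed by the following substitutions, whose parameters are indeterminates:
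\begin{itemize}
\item[(I)] the coordinate changes $(x,y)\mapsto(x+\xi_1,\ y+\xi_2x+\xi_3)$;
\item[(II)] $g\mapsto g+\psi h$, \ $\rho\mapsto\rho+h\bar h+(g\bar h-\bar gh)/\psi$, \ where $h\in L_\delta$.
\end{itemize}
The quotient in (II) is a polynomial in $x$ of degree at most $\delta$, and no denominators occur in it. The substitution (II) fixes $g\bar g+\psi^2\rho$.

\begin{theorem}\label{main}
Let $n\ge2$.

\smallskip\noindent
{\rm(a)} For $G=O,W$ and every subring $K\subset\C$ we have $J^G(K)=J^G(\Z)\otimes K$. This ring is a polynomial algebra over $M_*(K)$ if and only if $1/6\in K$. In that case
\begin{align*}
J^O(K)&=K[E_4,E_6][Q_0,Q_1,Q_2,P_3,\dots,P_n],\\
J^W(K)&=K[E_4,E_6][Q_0,Q_1,Q_2,\omega,P_3,\dots,P_{n-1}].
\end{align*}
The generators form a tower: setting $z_n=0$ sends $P_n$ and $\omega$ to $0$, and it sends the $Q_i$ and the other $P_j$ to the forms of the same name for $D_{n-1}$.

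\smallskip\noindent
{\rm(b)} For $G=O$, $n\ge4$, and for $G=W$, $n\ge5$, there is an isomorphism of bigraded rings $\iota:J^G(\Z)\to S^{\rm inv}$. With $X=x+(a_1^2+4a_2)/12$, it is given by
\begin{equation}\label{iota}
f(X)=\psi^2,\qquad Q(X)\equiv g\bmod\psi,\qquad P(X)=g\bar g+\psi^2\rho,
\end{equation}
together with $\omega=g_n$ when $G=W$.

\smallskip\noindent
{\rm(c)} For every subgroup $G\subset O(D_n)$ the ring $J^G(\Z)$ is finitely generated. If $G\subset O$, it is a finite module over $\mathcal C$.
\end{theorem}

\begin{corollary}
For every $n$ and $G$, the graded ring $\bigoplus_mJ^G_{0,m}(\Z)$ of integral forms of weight $0$ is finitely generated.
\end{corollary}

\begin{proof}
The degree zero part of a finitely generated $\Z$-graded ring is finitely generated.
\end{proof}

\subsection{The polynomial tower}

\begin{proof}[Proof of Theorem \ref{main}(a)]
By Lemma \ref{coord}, the forms $\bv$ are algebraically independent over $\C[E_4,E_6]$. They have the weights and indices of Theorem \ref{wirt}, so they generate $J^G(\C)$ by a count of dimensions. For $1/6\in K$ the same lemma gives $J^G(K)=M_*(K)[\bv]=K[E_4,E_6][\bv]$. The tower property holds because the factors of $\Theta_\nu$ and $P$ that involve $z_n$ equal $1$ at $z_n=0$.

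The forms $\bv$ have bounded denominators, so $J^G_{k,m}(\Z)$ is a lattice with complexification $J^G_{k,m}(\C)$. By the definition of this lattice, the Fourier coefficients, viewed as linear functionals, generate its dual lattice. Hence $J^G(K)=J^G(\Z)\otimes K$.

Now suppose that $J^G(K)$ is a polynomial algebra over $M_*(K)$. Its generators must have the weights and indices of Theorem \ref{wirt}. Those of negative weight vanish at $\z=0$. The remaining one, $\varphi$, has weight $0$ and index $1$, and $\varphi(\tau,0)$ is a constant in $K$. This constant divides the value at $\z=0$ of every form of weight $0$ and positive index. The integral forms
$$
\prod_i\vartheta_*(2z_i)^2/\vartheta_*(z_i)^2\quad\text{and}\quad\prod_i\vartheta_*(3z_i)/\vartheta_*(z_i)
$$
have the values $4^n$ and $3^n$. So the constant is a unit, and we may assume that it is $1$. Then $\varphi$ is the sum of $Q_0$, a multiple of $E_4Q_2$, and possibly a multiple of $\omega$. By \eqref{Q0},
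\begin{equation}\label{line}
Q_2(\tau,z_1,0,\dots,0)=-2(\zeta_1^{1/2}-2+\zeta_1^{-1/2})^2+O(q),
\end{equation}
and the $q^0$-term of $\varphi(\tau,z_1,0,\dots,0)$ is $1+\frac1{24}\lambda_1+c(\zeta_1^{1/2}-2+\zeta_1^{-1/2})^2$ for some $c\in\C$. The coefficients of $\zeta_1$ and $\zeta_1^{1/2}$ are $\frac1{24}+c$ and $-4c$. Both lie in $K$, so $\frac16\in K$.
\end{proof}

We can now define a homomorphism of $\C$-algebras $\kappa:J^G(\C)\to\C[T]$ for $G=O,W$. It sends $Q_2$ to $-2T$, and it sends $E_4$, $E_6$ and the other members of $\bv$ to $0$. It vanishes on $J^G_{k,m}(\C)$ unless $k=-4m$.

\begin{lemma}\label{kappa}
Let $\varphi\in J^G_{-4m,m}(\C)$ and $\kappa(\varphi)=cT^m$. Then
$$
\varphi(\tau,z_1,0,\dots,0)=c\,(\zeta_1^{1/2}-2+\zeta_1^{-1/2})^{2m}+O(q).
$$
In particular $\kappa(J^G(\Z))\subset\Z[T]$, $\kappa(\Xi)=T^N$ and $\kappa(\Xi^\pm)=T^{N/2}$.
\end{lemma}

\begin{proof}
The forms $\omega,P_3,\dots,P_n$ vanish on this line. The only monomial in $E_4,E_6,Q_0,Q_1,Q_2$ of weight $-4m$ and index $m$ is $Q_2^m$. Now use \eqref{line}. The forms $\Xi$ and $\Xi^\pm$ restrict to powers of $\vartheta_*(z_1/2)$.
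\end{proof}

\subsection{The ring of invariants}

\begin{proof}[Proof of Theorem \ref{main}(b)]
1) \emph{The isomorphism over $\Q$.} Comparing pole orders, we have over $\Q[a_1,\dots,a_6]$
$$
L_n=\langle1,x,x^2\rangle\oplus\psi L_{n-3}\quad(n\ge4),\qquad L_n=\langle1,x,x^2,\mu_n\rangle\oplus\psi L_{n-4}\quad(n\ge5).
$$
So \eqref{iota} assigns to $E_4,E_6$ and $\bv$ elements of $S\otimes\Q$. They are invariant and have the right weights and indices. The identity $P=g\bar g+\psi^2\rho$ then holds for all coefficients of $P$. Indeed, both sides satisfy \eqref{PQ}, and for $G=W$ both have leading coefficient $(-1)^ng_n^2$.

Substitutions with parameters in $S\otimes\Q$ bring the triple $(a,g,\rho)$ to a normal form, in which $a_1=a_2=a_3=0$ and $g$ lies in $\langle1,x,x^2\rangle$ or $\langle1,x,x^2,\mu_n\rangle$ respectively. An invariant is determined by its restriction to the normal forms. On them $E_4,E_6,\bv$ are a system of polynomial coordinates: $E_4,E_6$ give $a_4,a_6$, the forms of index $1$ give $g$, and $P_{j+3}$ is $4\rho_j$ plus terms in $a$, $g$ and the $\rho_i$ with $i>j$. Hence $\iota:J^G(\Q)\to S^{\rm inv}\otimes\Q$ is an isomorphism.

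\smallskip
2) \emph{Integrality on the Tate curve.} Specializing the $a_i$ to the Tate curve, we obtain from $\iota$ a homomorphism
$$
\iota_q:\Q[[q]][\bu]=\Q[[q]][\bv]\longrightarrow\Q[[q]][g_j,\rho_j].
$$
Let $Z_\nu=(x_\nu,-x_\nu/2)$ be the zeros of $\psi$. Then $\iota_q$ sends $\alpha+q^{1/2}\beta$ to $g(Z_3)$, $\sigma$ to $2^ng(Z_2)$, and $\sum p_jx^j$ to $g\bar g+\psi^2\rho$. By \eqref{roots},
$$
\mu_j(Z_3)\in\Z[[q^{1/2}]],\qquad2^j\mu_j(Z_2)\in\pm1+4q\Z[[q]].
$$
Thus $\iota_q(\sigma)\equiv g_n\bmod2$, and $\iota_q$ maps $\Z[[q]][\bu]$ into $\Z[[q]][g_j,\rho_j]$.

We construct a left inverse over $\Z[[q]]$. The members of $\bu$ of index $1$ become linear forms in $g$. Modulo $q$, the values of $(\alpha,\beta,\sigma)$ on $1$, on $y$ and on $\mu_j$ with $j\ge4$ are
$$
(1,0,2^n),\qquad(0,1,2^{n-3}),\qquad(0,0,\pm2^{n-j}).
$$
So these linear forms have an invertible matrix on $1,y,\mu_n$ if $G=O$, and on $1,y,\mu_{n-1},\mu_n$ if $G=W$. We can therefore choose $g$ with coefficients in $\Z[[q]][\bu]$ at which they take as values the corresponding members of $\bu$.

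For this $g$, the polynomial $\sum p_jx^j-g\bar g$ has degree at most $\delta+3$, and its coefficients lie in $\Z[[q]][\bu]$ by Lemma \ref{coord}. By \eqref{PQ} it equals $\psi^2\rho$, where $\rho$ has at most a power of $2$ as denominator. Since $\psi^2\equiv x^2\bmod2$, there is no denominator. Evaluation at this pair $(g,\rho)$ is the required left inverse. With Lemma \ref{coord} we conclude that a form $\varphi\in J^G_{k,m}(\Q)$ has integral Fourier coefficients if and only if $\iota_q(\varphi)\in\Z[[q]][g_j,\rho_j]$.

\smallskip
3) \emph{From the Tate curve to all curves.} By 2), if $\iota(\varphi)\in S$, then $\varphi\in J^G(\Z)$. Conversely, let $\varphi\in J^G_{k,m}(\Z)$ and let $D\ge1$ be minimal with $D\iota(\varphi)\in S$. Suppose that a prime $p$ divides $D$. Then $D\iota(\varphi)\bmod p$ is a non-zero bihomogeneous invariant, and by 2) it vanishes on the Tate curve over $\F_p((q))$ for all $g,\rho$.

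This curve and the generic Weierstrass curve over $\F_p(a_1,\dots,a_6)$ both have transcendental $j$-invariant. So they become isomorphic under suitable embeddings of the two fields in an algebraically closed field. An isomorphism is a substitution (I) composed with a scaling of $x$ and $y$. Hence the invariant vanishes on the generic curve for all $g,\rho$, a contradiction. Thus $D=1$.
\end{proof}

\subsection{Finite generation}

Here $\bu$ and $\bv$ are the lists for $G=O$. We put $\bF=(c_0,c_2,c_3,\dots,c_n,\Xi)$. The next two lemmas say that $\bF$ is a system of parameters, both over $\Q$ and integrally at the cusp.

\begin{lemma}\label{finQ}
The ring $J^O(\Q)[r]=\Q[E_4,E_6,r][\bv]$ is finite over $\Q[E_4,E_6,r][\bF]$.
\end{lemma}

\begin{proof}
All variables have positive degree for the grading by $k+(n+5)m$. So it suffices to show that $E_4,E_6,r,\bF$ vanish simultaneously only at the origin. At a common zero we have $f=4X^3$ and $P_j=c_j=0$ for $j\ne1$. By \eqref{PQ}, $Q_0^2=0$ and $Q_1^2+2Q_0Q_2=0$. So $Q_0=Q_1=0$, and Lemma \ref{kappa} gives $0=\Xi=(-Q_2/2)^N$.
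\end{proof}

Let $\Lambda=\Z[r][[q]]$. After the shift $r\mapsto r+\frac1{12}$, the members of $\bF$ lie in $\Lambda[\bu]$ by Lemma \ref{coord}.

\begin{lemma}\label{finZ}
After this shift, $\Lambda[\bu]$ is finite over $\Lambda[\bF]$.
\end{lemma}

\begin{proof}
Reduce modulo $q$, and let $(r,\bu)$ be a common zero of $\bF$ in an algebraically closed field $\F$ of any characteristic. We show that $\bu=0$. The vanishing of $c_j$ for $j\ne1$ means that
\begin{equation}\label{lin}
\sum_jp_jx^j=p_1(x-r).
\end{equation}
Comparison of $q^0$-terms gives, modulo $q$, the identities
$$
p_0=\alpha^2,\qquad p_1=-\alpha\beta,\qquad\sigma^2=\sum_j(-1)^j4^{n-j}p_j.
$$

Suppose that $\alpha=0$. Then all $p_j$ and $\sigma$ vanish. Among the monomials of index $N$ in $\bu$, only $\beta^N$ has a $q^0$-term of degree $N$ in $\zeta_1$; the others have smaller degree. The $q^0$-term of $\Xi$ is $\zeta_1^N$ plus terms of lower degree in $\zeta_1$. So $\beta^N$ occurs in $\Xi$ with coefficient $1$, and $\Xi=0$ gives $\beta=0$.

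Suppose that $\alpha\ne0$. By homogeneity we may take $\alpha=1$. Our point is then a homomorphism $\Z[\gamma_1,\dots,\gamma_{n-1},s]\to\F$. It extends to $\Omega$, which is integral over this ring. Now \eqref{lin} reads $\prod_i(1-\lambda_ix)=p_1(x-r)$. So exactly one $\lambda_i$ is non-zero, that is, exactly one $\zeta_i$ differs from $1$. But the $q^0$-term of $\Xi$ is a monomial times a product of factors $1-\zeta^{-\varepsilon/2}$. Its vanishing gives $\prod_i\zeta_i^{\varepsilon_i}=1$ for some $\varepsilon\in\{\pm1\}^n$, a contradiction.

It follows that the members of $\bu$ are nilpotent in $\Lambda[\bu]/(q,\bF)$. As $q$ lies in the Jacobson radical of $\Lambda$, Nakayama's lemma shows that $\Lambda[\bu]/(\bF)$ vanishes in all large indices. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
By a count of transcendence degrees, $\Q[E_4,E_6,r][\bF]$ and $\Lambda[\bF]$ are polynomial rings in $\bF$. Their coefficient rings are regular domains, so both rings are integrally closed. Embed $\Q[E_4,E_6,r]$ in $\mathbb L=\Q(r)((q))$ by the Fourier expansion and the shift $r\mapsto r+\frac1{12}$. Note that $\Lambda\subset\mathbb L$. After extension of scalars to $\mathbb L$, the finite extensions of Lemmas \ref{finQ} and \ref{finZ} become the same extension $\mathbb L[\bF]\subset\mathbb L[\bv]=\mathbb L[\bu]$.

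Let $\varphi\in J^O_{k,m}(\Z)$. It lies in $J^O(\Q)[r]$ and, by Lemma \ref{coord}, in $\Lambda[\bu]$. Hence multiplication by $\varphi$ has the same characteristic polynomial in the two extensions of fraction fields. The coefficients of this polynomial are bihomogeneous and lie both in $\Q[E_4,E_6,r][\bF]$ and in $\Lambda[\bF]$. In other words, $\varphi$ satisfies a monic equation whose coefficients have the form
$$
\sum_Ib_I(r)\bF^I,\qquad b_I(r)\in\Q[E_4,E_6,r]\ \text{admissible}.
$$

Substitute $r=r_w$ for one $\ell$-torsion point $w$. By Lemma \ref{sym}, each $b_I(r_w)$ is integral over $M_*(\Z)[1/\ell]$. By the definition of $\mathcal C$, each $c_j(r_w)$ with $j\ne1$ is integral over $\mathcal C[1/\ell]$. So $\varphi$ is integral over $\mathcal C[1/\ell]$ for $\ell=2$ and $\ell=3$. Then $2^a\varphi$ and $3^a\varphi$ are integral over $\mathcal C$ for some $a$, and hence so is $\varphi$.

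Let $J^1(\Z)$ be the ring for the trivial group. It is a domain with $O$-invariants $J^O(\Z)$. So it is integral over $\mathcal C$, and its fraction field is finite over that of $J^O(\Z)$. The latter field is finitely generated by (a), and it is algebraic over the fraction field of $\mathcal C$. The integral closure of a finitely generated domain over $\Z$ in a finite extension of its fraction field is a finite module, since $\Z$ is a Nagata ring \cite[\S31]{Ma}. Therefore $J^1(\Z)$ is a finite $\mathcal C$-module, and so is its submodule $J^G(\Z)$ for $G\subset O$. For arbitrary $G$, the ring $J^G(\Z)=J^1(\Z)^G$ is finitely generated by Noether's theorem on invariants of finite groups.
\end{proof}

\section{The indices of the generators}

In this section we apply the previous results to the size of a system of generators. Let $n\ge4$. Put $N_O=2^{n-3}$. Put $N_W=2^{n-4}$ for even $n$ and $N_W=2^{n-3}$ for odd $n$.

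\begin{theorem}\label{index}
Let $G=O$ or $W$.

\smallskip\noindent
{\rm(a)} Every system of generators of $J^G(\Z)$ contains a form of weight $-4N_G$ and index $N_G$. If $N_G\ge8$, then $J^G(\Z)$ is a finite module over the subring generated by its forms of index at most $d$ if and only if $d\ge N_G$.

\smallskip\noindent
{\rm(b)} Every system of generators of $J^O(\Z)$ also contains a form of weight $-4m$ and index $m$ for each even $m$ with $2\le m\le2^{n-5}$.
\end{theorem}

The lower bounds come from a divisibility property.

\begin{lemma}\label{div}
If $\varphi\in J^G_{-4m,m}(\Z)$ and $\kappa(\varphi)=cT^m$, then $N_G$ divides $mc$.
\end{lemma}

\begin{proof}
By Lemma \ref{kappa}, the sum of the coefficients $a(0,l)$ of $\varphi$ with $l_1=m-\frac12$ is $-4mc$. All coordinates of such an $l$ lie in $\frac12+\Z$, so the sign changes of $l_2,\dots,l_n$ act freely on these vectors. Hence $4mc$ is divisible by $2^{n-1}$ if $G=O$ and by $2^{n-2}$ if $G=W$. For odd $n$ we have $O=\{\pm1\}\times W$, so a $W$-invariant form of even weight is $O$-invariant.
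\end{proof}

For example, the forms $\varphi^{D_8}_{-4,1}$ and $\tilde\varphi_{-4,1}$ of \cite[\S3.1]{AG} have $c=-32$ and $c=-16$.

\begin{proof}[Proof of Theorem \ref{index}]
(a) By Lemmas \ref{kappa} and \ref{div}, the reduction of $\kappa$ modulo $2$ maps $J^G(\Z)$ onto $\F_2[T^{N_G}]$. So some generator has weight $-4N_G$ and index $N_G$. For $d<N_G$ the subring in question maps to $\F_2$, so $J^G(\Z)$ is not finite over it. For $d\ge N_G\ge8$ the subring contains $\mathcal C$, where for $G=W$ and even $n$ we use $\Xi=\Xi^+\Xi^-$. Now apply Theorem \ref{main}(c).

\smallskip
(b) We first note that for $D_4$
\begin{equation}\label{Xi4}
\Xi_4=\tfrac14(Q_2^2-P_4).
\end{equation}
Indeed, $J^O_{-8,2}(\C)$ is spanned by $Q_2^2$ and $P_4$, and the coefficient of $Q_2^2$ is given by Lemma \ref{kappa}. At $\z=(z_1,-z_1,z_3,-z_3)$ the form $\Xi_4$ vanishes, while $Q_2^2$ and $P_4$ both have $q^0$-term $(\lambda_1\lambda_3)^2$.

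Let $t$ be a variable of weight $-8$ and index $2$. In the polynomial $\Xi\in\Q[E_4,E_6][\bv]$ we make the substitution
$$
P(X)\longmapsto P(X)+t(X-r)f(X),
$$
keeping $Q$ and $f$ fixed. It respects \eqref{PQ}. After the shift $r\mapsto r+\frac1{12}$ it fixes $\alpha,\beta,\sigma$ and adds to each $p_j$ an element of $\Z[[q]][r,t]$. Since $\Xi\in\Z[[q]][\bu]$, the coefficient $\Phi_m(r)$ of $t^{(N-m)/2}$ in the result is admissible. It has weight $-4m$ and index $m$.

Setting $P_5=\dots=P_n=0$ is the restriction to $D_4$, which sends $\Xi$ to $\Xi_4^{N/2}$. So if we put $r=0$ and apply $\kappa$, the substituted form becomes $(T^2-t)^{N/2}$, by \eqref{Xi4}. By Lemma \ref{sym} with $\ell=3$, there is an $a$ such that $\Psi_m=3^a\sum_w\Phi_m(r_w)$ lies in $J^O_{-4m,m}(\Z)$. The power sums of the four $r_w$ of positive degree are killed by $\kappa$. Hence
$$
\kappa(\Psi_m)=\pm\,4\cdot3^a\binom{N/2}{m/2}T^m.
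$$
Let $v$ be the $2$-adic valuation. This coefficient has valuation $n-1-v(m)$.

Suppose that no generator has weight $-4m$ and index $m$. Then $\kappa(\Psi_m)$ is a sum of products $\kappa(\varphi)\kappa(\varphi')$, where $\varphi,\varphi'\in J^O(\Z)$ have positive indices $j,j'$ with $j+j'=m$. One of $v(j),v(j')$ is at most $v(m)$, and both are at most $n-6$ because $j,j'<2^{n-5}$. By Lemma \ref{div}, each product has valuation at least $(n-3-v(m))+3=n-v(m)$. This is a contradiction.
\end{proof}

\begin{remark}
The homomorphism $\kappa$ commutes with restriction. So, by Lemma \ref{div}, the form $\Xi_n$ with $n\ge3$ is not the restriction of an integral $O$-invariant form for $D_{n+1}$. The maps in the $O$-invariant tower, which are surjective over $\Z[1/6]$, therefore fail to be surjective over $\Z$ at each of these steps.
\end{remark}

Finally we show that the exponential growth disappears once $2$ is inverted. Expand $R=(P-Q^2)/f$ as $\sum_iR^{(i)}f^i$ with $\deg R^{(i)}\le2$. We call $Q$ and the $\lfloor n/3\rfloor$ polynomials $R^{(i)}$ \emph{blocks}. Only the last block can have degree less than $2$. For a block $B$ write $B(x+r)=\sum B_j(r)x^j$, and write $f(x+r)=4x^3+f_2x^2+f_1x+f_0$. For $\Phi\in J^O(\Q)[r]$ put
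$$
\mathcal N\Phi=\prod_\nu\Phi(e_\nu),\qquad\mathcal D\Phi=\sum_\nu\frac{\Phi(e_\nu)}{f'(e_\nu)}.
$$

\begin{proposition}
For $n\ge4$ the ring $J^O(\Z[1/2])$ is generated by its forms of index at most $2$, the norms $\mathcal NB_0,\mathcal NB_1$ of all blocks, and the forms $\mathcal D\Phi$. Here $\Phi$ runs over the monomials in $f_1,f_2$ and the $B_0,B_1$ of all blocks that have degree at most $2$ in each $B_j$. All these generators have index at most $8\lfloor n/3\rfloor+4$.
\end{proposition}

\begin{proof}
Let $1/2\in K\subset\Q$. Put $A=K[f_0,f_1,f_2]$, and let $\tilde J\subset J^O(\Q)[r]$ be the polynomial ring over $A$ in the coefficients $B_j$ of all blocks. Over $K$, the substitutions (I) and (II) bring a triple to the form $a_1=a_3=0$, $g\in\langle1,x,x^2\rangle$. Then $\psi^2=f(x+r)$, $g=Q(x+r)$ and $\rho=R(x+r)$ with $r=a_2/3$. So, by Theorem \ref{main}(b), $J^O(K)$ is the kernel of $\partial=d/dr$ on $\tilde J$. The $e_\nu-r$ are the roots of $f(x+r)$, so $\mathcal N$ and $\mathcal D$ map $\tilde J$ to this kernel. Modulo $(f_0,f_1,f_2)$ we have $\mathcal N\Phi\equiv\Phi^3$ and $\mathcal D\Phi\equiv\frac18\partial^2\Phi$.

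By Theorem \ref{main}(a), it is enough to prove generation for $K=\Z_{(3)}$. The ideal $\mathfrak m=(3,f_0,f_1,f_2)$ is stable under $\partial$, and $\partial^3\equiv0\bmod3$. A constant block is a form of index $2$. For a non-constant block, let $V_d$ be the $A$-module of homogeneous polynomials of degree $d$ in its $B_j$ that have degree at most $2$ in $B_0$. It is stable under translations of $r$. Since $\mathcal NB_0$ is a monic cubic in $B_0$, the ring $\tilde J$ is a direct sum of modules $\pi V$. Here $\pi$ is a monomial in the norms $\mathcal NB_0$ and the constant block, if any, and $V$ is a tensor product of modules $V_d$, one for each non-constant block.

For a linear block and $d\ge2$, the space $V_d/\mathfrak mV_d$ is free of rank one over $\F_3[\partial]/(\partial^3)$, because $\partial^2(B_0^2B_1^{d-2})=2B_1^d$. For a quadratic block and $d\ge1$ it is also free. Indeed, the powers of $B_2$ filter it by modules of the preceding kind and by the free module $B_2^{d-1}\langle B_0,B_1,B_2\rangle$. A tensor product with a free factor is free. So either $V$ has index at most $2$ or $V/\mathfrak mV$ is free.

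In the second case $\operatorname{End}(V/\mathfrak mV)$ is free as well, so the identity lies in the image of $\partial^2$. Translations of $r$ act on $\operatorname{End}_A(V)$, and $\mathcal D$ is defined there by the same formula. We obtain $\phi\in\operatorname{End}_A(V)$ of weight $4$ with $\mathcal D\phi\equiv\mathrm{id}\bmod\mathfrak m$. The endomorphism $\mathcal D\phi$ has weight $0$, commutes with $\partial$, and is invertible by the graded Nakayama lemma. If $\varphi\in V$ and $\partial\varphi=0$, then $\varphi'=(\mathcal D\phi)^{-1}\varphi$ is also killed by $\partial$, and $\varphi=(\mathcal D\phi)\varphi'=\mathcal D(\phi\varphi')$.

Thus $J^O(K)$ is generated by the forms of index at most $2$, the norms and $\mathcal D\tilde J$. The map $\mathcal D$ is $J^O(K)$-linear and kills $f_0\tilde J$. Since $\mathcal NB_j\equiv B_j^3$, the graded Nakayama lemma shows that the monomials $\Phi$ of the statement generate $\tilde J/f_0\tilde J$ over the $K$-algebra generated by the forms $B_2$ and the norms. This proves the generation. The block $Q$ contributes at most $4$ to the index of $\Phi$, and every other block at most $8$. The norms have index at most $6$.
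\end{proof}

\end{document}
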